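\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\longra}{\longrightarrow}
\newcommand{\x}{\times}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Topological $G$-manifolds, one tube at a time]{Countable approximation of topological $G$-manifolds, one tube at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Q~Khan proved that a topological $G$-manifold with Palais-proper action of an arbitrary Lie group $G$ is $G$-homotopy equivalent to a countable proper $G$-CW complex.
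We give a short proof (\ref{cor:main}) that needs no theory of $G$-ANRs.
Small tubes are retracts of such complexes, by a cell-by-cell extension (\ref{prop:extend}, \ref{prop:tube}), and the tubes can be glued (\ref{prop:glue}).
The proof also gives Khan's theorem on cohomology manifolds (\ref{thm:main}), with the finiteness of covering dimension that his proof uses stated as a hypothesis (\ref{rem:dimension}).
\end{abstract}

\maketitle

\section*{Historical introduction and statement of results}

O~Hanner showed (1951) that a topological manifold is an absolute neighborhood retract (ANR), and that a separable ANR has the homotopy type of a countable complex \cite{Han51}.
The equivariant versions have followed the same two steps.
For compact Lie groups, J~Jaworowski (1976) recognized the equivariant euclidean neighborhood retracts by their fixed sets \cite{Jaw76}.
R~Lashof (1981) reworked the underlying extension theorem \cite{Las81}, and Antonyan \emph{et al.}\ (2017) carried the criterion to linear Lie groups \cite{AAMV17}.
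For the second step, Antonyan--Elfving (2009) showed that proper $G$-ANRs have $G$-CW homotopy type \cite{AE09}.
Locally linear $G$-manifolds had been treated by E~Elfving (2001) \cite{Elf01}.

Q~Khan removed local linearity, for compact \cite{Kha18}, linear \cite{Kha22}, and finally all Lie groups $G$ \cite{Kha21}.
The main result of the last paper is that every topological $G$-manifold with Palais-proper action has the $G$-homotopy type of a countable proper $G$-CW complex, and that fixed sets detect the $G$-homotopy equivalences between such manifolds.
The proof extends Jaworowski's criterion to all Lie groups, by means of an $n$-classifying theorem for principal bundles, the dimension theory of orbit spaces, Abels' induction from compact subgroups, and Antonyan's open-union theorem.
It then applies the Antonyan--Elfving theorem, whose proof must be reopened to count the cells.

We prove this result in full (\ref{cor:main}) using none of those tools.
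There are two steps.
First, a small tube $G \x_K S$ is a closed subset of $G \x_K W$, where $W$ is open in a representation of the compact group $K$.
We give $W$ a cell structure \emph{before} looking for a retraction onto the tube.
The cells need not be small or bear any relation to $S$, and on each of them we meet only an ordinary extension problem with values in a fixed set (\ref{prop:extend}).
Second, we pass from local to global with the homotopy type itself, in place of the $G$-ANR property.
This takes only double mapping cylinders (\ref{prop:glue}), which visibly preserve countability.
Representations of $G$ never occur, so it does not matter whether $G$ is linear.

Besides textbook facts on ANRs and $G$-CW complexes, we quote four classical theorems: those of Palais on slices, Bredon--Floyd on orbit types, Mostow on embeddings, and Illman on smooth actions (\ref{lem:Palais}--\ref{lem:Illman}).
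The last three concern compact groups only.
The Smith theory is the same as in \cite{Kha21}, which quotes the two ingredients of the Bredon--Floyd theorem separately.

Khan deduces his result from a theorem on $\Z$-cohomology manifolds with locally contractible fixed sets \cite[7.1]{Kha21}.
Our proof gives that theorem too (\ref{thm:main}), along with its $G$-ANR form (\ref{cor:GANR}), with one qualification.
We assume that the cohomology manifold has finite covering dimension or, equivalently, is an ANR.
Khan's statement omits this condition, but his proof uses it.
We do not know whether it is automatic, and we show that the statement without it is false if it is not (\ref{rem:dimension}).
For topological manifolds the question does not arise.

The closest earlier argument is \cite[2.5]{Kha18}, for compact $G$.
It quotes Jaworowski's theorem to retract open subsets of representations onto the terms of an exhaustion, and then uses Illman's theorem and telescopes.
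We localize that argument to tubes and replace Jaworowski's theorem by a direct proof of the part that is needed.
The individual devices are old.
Reduction to extension problems in fixed sets is basic to \cite{Jaw76} and \cite{Las81}, and neighborhoods in CW complexes are customarily built one skeleton at a time \cite[Appendix]{Hat02}.
The telescope in \ref{lem:retract} is the one in \cite[A.11]{Hat02}; compare Mather's trick in \cite{Kha18}.
Gluing by a partition of unity goes back to \cite{Seg68} and \cite{tD71}, and the even--odd cover in \ref{prop:glue} is the bootstrap of \cite[V:9.5]{Bre93}.

\section{Equivariant neighborhood extension}

Throughout, $G$ is a Lie group, not necessarily connected or linear.

\begin{defn}
The \textbf{$H$-fixed set} of a $G$-space $X$ is denoted by $X^H$.
A $G$-action on a Tikhonov space $X$ is \textbf{Palais} if $X$ is covered by open sets $U$ such that every point of $X$ has a neighborhood $V$ with $\{g \in G \mid U \cap gV \neq \varnothing\}$ precompact.
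The isotropy groups $G_x$ are then compact, and $X/G$ is Tikhonov \cite[1.2.8]{Pal61}.

A \textbf{$G$-CW complex} $Y$ is the colimit of skeleta $\varnothing = Y_{-1} \subset Y_0 \subset \cdots$, where $Y_k$ arises from $Y_{k-1}$ by attaching $G$-cells $G/H \x D^k$.
It is \textbf{countable} if there are countably many $G$-cells, and \textbf{proper} if all these $H$ are compact.\footnote{This is equivalent to properness of the action \cite[1.23]{Luc89}. The action is then Palais, since the orbit space is a CW complex and hence regular \cite[1.2.5]{Pal61}.}

A space $Z$, possibly empty, is an \textbf{ANE} if every map to $Z$ from a closed subset of a metrizable space extends over a neighborhood.
The metrizable ANEs are the ANRs.
A space is \textbf{locally contractible} if each neighborhood of a point contains a smaller neighborhood whose inclusion into it is null-homotopic.
\end{defn}

The following non-equivariant fact is \cite[V:7.1]{Hu65}.

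\begin{lem}[Kuratowski--Dugundji]\label{lem:KD}
A locally contractible metrizable space of finite covering dimension is an ANE.
\end{lem}

In the next statement it is essential that $A$ need not be a subcomplex.

\begin{prop}\label{prop:extend}
Let $A$ be a closed invariant subset of a proper $G$-CW complex $Y$.
Let $X$ be a $G$-space such that $X^H$ is an ANE for each compact $H \leqslant G$.
Then every $G$-map $f: A \longra X$ extends to a $G$-map on an invariant open neighborhood of $A$.
\end{prop}

\begin{proof}
Starting from $O_{-1} = \varnothing$, we construct invariant open subsets $O_k$ of $Y_k$ with
\[
A \cap Y_k \subset O_k \quad\text{and}\quad O_k \cap Y_{k-1} = O_{k-1},
\]
and $G$-maps $f_k: O_k \longra X$ extending both $f_{k-1}$ and $f|A \cap Y_k$.

Consider a $G$-cell $G/H \x D^k \longra Y_k$, and let $\chi: D^k \longra Y^H$ be its restriction to $\{H\} \x D^k$.
Put
\[
B ~:=~ \chi\inv(A), \qquad C ~:=~ \chi\inv(O_{k-1}), \qquad \Omega ~:=~ (D^k - \partial D^k) \cup C.
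\]
Since $C$ is an open subset of $\partial D^k$, the set $\Omega$ is open in $D^k$.
Since $B \cap \partial D^k \subset C$, we have $B \subset \Omega$.
Both $B$ and $C = \Omega \cap \partial D^k$ are closed in $\Omega$.
The maps $f\chi$ on $B$ and $f_{k-1}\chi$ on $C$ agree on $B \cap C$ and take values in the ANE $X^H$.
So they have a common extension $\phi: N \longra X^H$ to an open neighborhood $N$ of $B \cup C$ in $\Omega$.
Note that $N \cap \partial D^k = C$.

Do this for every $k$-dimensional $G$-cell.
Let $O_k$ be the union of $O_{k-1}$ and all the sets $G\chi(N)$.
Its preimage under the quotient map
\[
Y_{k-1} \sqcup \coprod (G/H \x D^k) \longra Y_k
\]
is the open set $O_{k-1} \sqcup \coprod (G/H \x N)$.
Hence $O_k$ is open in $Y_k$ and is a quotient space of that preimage.
The $G$-maps $(gH,z) \longmapsto g\phi(z)$ are well defined because $H$ fixes $\phi(z)$, and they agree with $f_{k-1}$ along $G/H \x C$.
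Together with $f_{k-1}$ they therefore define a continuous $G$-map $f_k$.
Since $A$ is invariant, $g\chi(z) \in A$ only if $z \in B$, so $O_k$ contains $A \cap Y_k$ and $f_k$ extends $f$ there.

Finally, $O := \bigcup_k O_k$ meets $Y_k$ in $O_k$.
So $O$ is open in $Y$, and the union of the $f_k$ is continuous on it.
\end{proof}

\section{Tubes as retracts of countable complexes}

We take \textbf{$\Z$-cohomology manifold} in the sense of \cite[I:3.3]{Bor60}.
Such a space is locally compact Hausdorff, so it is metrizable if second-countable, and it has finite integral cohomological dimension.
Topological $n$-manifolds are examples, and so are open subsets of $\Z$-cohomology manifolds.

Here are the four theorems that we quote.

\begin{lem}[Palais {\cite[2.3.1, 2.1.2]{Pal61}}]\label{lem:Palais}
Let $x$ be a point of a Palais $G$-space $X$, and let $K = G_x$.
There is a $K$-invariant set $S \ni x$ such that the \textbf{tube} $GS$ is open in $X$ and $[g,s] \longmapsto gs$ is a $G$-homeomorphism $G \x_K S \longra GS$.
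\end{lem}

\begin{lem}[Bredon--Floyd {\cite[VII:2.2]{Bor60}}]\label{lem:BF}
If a compact Lie group $K$ acts on a $\Z$-cohomology manifold, then the isotropy groups at the points of any compact subset fall into finitely many conjugacy classes of $K$.
\end{lem}

\begin{lem}[Mostow \cite{Mos57}, see also {\cite[\S1.8]{Pal60}}]\label{lem:Mostow}
Let a compact Lie group $K$ act with finitely many orbit types on a separable metrizable space $S$ of finite covering dimension.
Then $S$ embeds equivariantly in a finite-dimensional orthogonal representation of $K$.
\end{lem}

\begin{lem}[Illman {\cite[7.2]{Ill83}}]\label{lem:Illman}
A smooth manifold with a smooth action of a compact Lie group $K$ admits a $K$-CW structure.
\end{lem}

For any $K$-space $S$, the subspace $S$ is closed in $G \x_K S$, and the invariant open (closed) subspaces of $G \x_K S$ are the $G \x_K S'$ with $S'$ invariant and open (closed) in $S$.
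Now let $W$ be an invariant open subset of a finite-dimensional orthogonal representation of a compact subgroup $K \leqslant G$.
We call $G \x_K W$ a \textbf{model}.
The $K$-CW structure on $W$ given by Lemma~\ref{lem:Illman} is countable, since $W$ is $\sigma$-compact and a compact set meets only finitely many open $K$-cells.
Applying $G \x_K -$ turns each $K/H \x D^k$ into $G/H \x D^k$.
So \emph{every model is a countable proper $G$-CW complex.}

\begin{prop}\label{prop:tube}
Let $M$ be a second-countable $\Z$-cohomology manifold of finite covering dimension, with a Palais $G$-action.
Suppose $M^H$ is locally contractible for each compact $H \leqslant G$.
Then each $x \in M$ has an invariant open neighborhood $T$ such that every invariant open $U \subset T$ is a $G$-retract of a model.
\end{prop}

\begin{proof}
Take $K$ and $S$ as in Lemma~\ref{lem:Palais}.
After intersecting $S$ with a precompact $K$-invariant open neighborhood of $x$, we may assume that $S$ lies in a compact subset of $M$.
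By Lemma~\ref{lem:BF}, applied to the action of $K$ on $M$, the $K$-space $S$ has finitely many orbit types.
So by Lemma~\ref{lem:Mostow} we may regard $S$ as an invariant subspace of a representation $V$ of $K$.
Put $T := GS$.

An invariant open $U \subset T$ has the form $G \x_K S'$ with $S' \subset S$.
Being closed in the open subset $U$ of $M$, the space $S'$ is locally compact.
It is therefore open in its closure $\ol{S'}$ in $V$, and so it is closed in the invariant open set $W := V - (\ol{S'} - S')$.
Thus $U$ is a closed invariant subspace of the model $G \x_K W$.
For compact $H$, the fixed set $U^H$ is open in $M^H$, so it is an ANE by Lemma~\ref{lem:KD}.
By Proposition~\ref{prop:extend}, $\id_U$ extends to a $G$-retraction onto $U$ from an invariant open subset of $G \x_K W$.
That subset is again a model.
\end{proof}

\section{Equivariant homotopy type, from local to global}

\begin{defn}
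Let $\cW$ be the class of $G$-spaces that are $G$-homotopy equivalent to a countable proper $G$-CW complex.
\end{defn}

This class is closed under countable disjoint unions.
It also contains the double mapping cylinder of any $G$-maps $X_1 \longleftarrow X_0 \longra X_2$ between its members.
Indeed, the $G$-homotopy type of the cylinder depends only on the diagram in the $G$-homotopy category.
So we may take the $X_i$ to be countable proper $G$-CW complexes and the maps to be cellular \cite[II:2.1]{tD87}, and then the cylinder is such a complex.

\begin{lem}\label{lem:retract}
A $G$-retract of a member of $\cW$ is a member of $\cW$.
\end{lem}

\begin{proof}
Let $r: Y \longra X \subset Y$ be a $G$-retraction with $Y \in \cW$.
Form the telescope $\Tel$ from $\coprod_{n \geqslant 0} Y \x [n,n+1]$ by identifying $(y,n+1)$ in the $n$-th summand with $(ry,n+1)$ in the next.
It is a double mapping cylinder on three countable disjoint unions of copies of $Y$, with the even levels at one end and the odd levels at the other.
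So $\Tel \in \cW$.

Define $j: X \longra \Tel$ by $j(x) = [x,0]$, and $p: \Tel \longra X$ by $p[y,s] = ry$.
Then $pj = \id_X$.
Increase $s$ at unit speed for time $1$, replacing $y$ by $ry$ on entering the next summand.
This is a $G$-homotopy from $\id_\Tel$ to the map $[y,s] \longmapsto [ry,s+1]$.
Sliding back along the rays $\{ry\} \x [0,\infty)$ continues it to $jp$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $X$ be a second-countable, locally compact Palais $G$-space.
Call an invariant open subset \textbf{good} if all of its invariant open subsets belong to $\cW$.
If $X$ is covered by good sets, then $X \in \cW$.
\end{prop}

\begin{proof}
The orbit map is open, so the Tikhonov space $X/G$ is second-countable and locally compact.
In particular it is metrizable.

We first show that a union of two good sets is good.
An invariant open subset of it has the form $U \cup V$, with $U$ and $V$ invariant and open and $U, V, U \cap V \in \cW$.
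So the double mapping cylinder $\Cyl$ of $U \hookleftarrow U \cap V \hookrightarrow V$ belongs to $\cW$.
Write its points as $[x,t]$, where $x \in U$ if $t<1$ and $x \in V$ if $t>0$.
Urysohn's lemma in $(U \cup V)/G$ gives an invariant map $\lambda: U \cup V \longra [0,1]$ that equals $0$ on a neighborhood of $U-V$ and $1$ on a neighborhood of $V-U$.
The projection $\Cyl \longra U \cup V$ has the $G$-section $x \longmapsto [x,\lambda(x)]$, and
\[
([x,t],u) ~\longmapsto~ [x,\, (1-u)t + u\lambda(x)] \qquad (0 \leqslant u \leqslant 1)
\]
is a $G$-deformation of $\Cyl$ onto that section.
Both formulas are continuous: this is clear over $U \cap V$, and over the two neighborhoods the second coordinate is constant.
Hence $U \cup V \in \cW$, as required.

Now choose a proper map $X/G \longra [0,\infty)$.
For $n \geqslant 0$, let $A_n \subset X$ be the preimage of $(n-1,n+1)$.
Its image in $X/G$ is precompact, so $A_n$ lies in a finite union of good sets and is therefore good.
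The $A_n$ with $n$ even are pairwise disjoint, so their union is good.
The same holds for $n$ odd.
Thus $X$ is a union of two good sets, and so $X \in \cW$.
\end{proof}

\section{Finiteness of covering dimension}

This section is not needed for topological manifolds.
It compares our hypothesis on cohomology manifolds with that of \cite{Kha21}.
The lemma is essentially known.
The implication (b)$\Rightarrow$(a) is credited to Kozlowski in \cite[6.6]{Kha21} and is contained in \cite[2.12]{DK01}, and (b)$\Leftrightarrow$(c) holds for all metrizable spaces \cite{Cau94}.
We include the short obstruction argument.

\begin{lem}[Kozlowski, Cauty]\label{lem:dimension}
For a second-countable, locally contractible $\Z$-cohomology manifold $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ has finite covering dimension;
\item[(b)] $M$ is an ANR;
\item[(c)] every open subset of $M$ has the homotopy type of a CW complex.
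\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:KD} gives (a)$\Rightarrow$(b).
Open subsets of a separable ANR are separable ANRs, and these have CW homotopy type \cite{Han51}, so (b)$\Rightarrow$(c).

Assume (c), and let $n$ be the cohomological dimension of $M$.
The sheaf cohomology of each open subset vanishes above degree $n$ for all coefficient groups \cite[II:16]{Bre97}.
By local contractibility, so does its singular cohomology \cite[III:1]{Bre97}.
Let $A \subset M$ be closed and let $f: A \longra S^{n+1}$ be a map.
Extend $f$ over an open set $U \supset A$.
By (c), the inclusion $U \longra M$ is equivalent in the homotopy category to the inclusion $Q \longra P$ of a CW pair.
Every obstruction group $H^{k+1}(P,Q;\pi_k S^{n+1})$ is zero: for $k \leqslant n$ the coefficients vanish, and for $k>n$ both $H^k(Q)$ and $H^{k+1}(P)$ do.
So some map $M \longra S^{n+1}$ restricts on $A$ to a map homotopic to $f$.
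By Borsuk's homotopy extension theorem, $f$ extends over $M$.
This extension property means that $\dim M \leqslant n+1$ \cite[Chapter~VI]{HW41}.
\end{proof}

\begin{rem}\label{rem:dimension}
The statement of \cite[7.1]{Kha21} lists none of (a)--(c).
Its proof needs (a), and obtains it from \cite[6.6]{Kha21}, which assumes (b).
That proof therefore covers exactly the spaces in Theorem~\ref{thm:main} below.
We have not decided whether (a)--(c) always hold.
If they do, then Theorem~\ref{thm:main} coincides with the statement in \cite{Kha21}.
If they fail for some $M$, then an open subset of $M$ violating (c) is a counterexample to that statement with $G$ trivial.
\end{rem}

\section{Equivariant topological manifolds}

\begin{thm}[Khan]\label{thm:main}
Let $G$ be a Lie group.
Let $M$ be a second-countable $\Z$-cohomology manifold that has finite covering dimension or is an ANR.
Let $G$ act on $M$ by a Palais action such that $M^H$ is locally contractible for each compact $H \leqslant G$.
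Then $M$ has the $G$-homotopy type of a countable proper $G$-CW complex.
A $G$-map $f$ between two such $G$-spaces is a $G$-homotopy equivalence if and only if $f^H$ is a homotopy equivalence for each compact $H \leqslant G$.
\end{thm}

\begin{proof}
In either case $M$ has finite covering dimension (\ref{lem:dimension}).
Models belong to $\cW$, so the neighborhoods given by Proposition~\ref{prop:tube} are good, by Lemma~\ref{lem:retract}.
Hence $M \in \cW$ by Proposition~\ref{prop:glue}.

The second assertion holds for every $G$-map between members of $\cW$.
Indeed, the equivariant Whitehead theorem \cite[II:2.7]{tD87}, \cite[2.4]{Luc89} says that a $G$-map of $G$-CW complexes is a $G$-homotopy equivalence if and only if it induces a homotopy equivalence on the fixed sets of each closed subgroup.
For noncompact closed subgroups, these fixed sets are empty in a proper complex.
\end{proof}

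\begin{defn}[{\cite[2.2]{Kha18}}]
A \textbf{topological $G$-manifold} is a $G$-space $M$ such that $M^H$ is separable, metrizable, and locally euclidean for each closed $H \leqslant G$.
Components may have different dimensions.
\end{defn}

\begin{cor}[Khan]\label{cor:main}
For every Lie group $G$, a topological $G$-manifold with Palais action is $G$-homotopy equivalent to a countable proper $G$-CW complex.
A $G$-map between two of them is a $G$-homotopy equivalence if and only if it induces a homotopy equivalence of $H$-fixed sets for each $H \leqslant G$.
\end{cor}

\begin{proof}
For each $n$, the union of the $n$-dimensional components of such a manifold is an invariant open subset, and it satisfies the hypotheses of Theorem~\ref{thm:main}.
The manifold is the countable disjoint union of these subsets, so it belongs to $\cW$.
The second assertion follows as in the proof of Theorem~\ref{thm:main}, since a subgroup and its closure have the same fixed set.
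\end{proof}

The introduction of \cite{Kha21} also phrases the theorem as a criterion for $G$-ANRs.
We did not use that form, but it follows from Proposition~\ref{prop:tube}.
Let $G\text{-}\cM$ be the class of Palais $G$-spaces that admit an invariant metric.
A $G$-space is a \textbf{$G$-ANE} if every $G$-map to it from a closed invariant subset of a member of $G\text{-}\cM$ extends equivariantly over an invariant neighborhood.
This property passes to invariant open subsets and to $G$-retracts.
We quote three general facts.
The $G$-ANRs for $G\text{-}\cM$ are the $G$-ANEs that lie in $G\text{-}\cM$ \cite[6.3]{AAM14}.
The space $G/K$ is a $G$-ANE for compact $K$ \cite{Ant12}.
A union of invariant open $G$-ANEs is a $G$-ANE \cite[5.7]{Ant05}.

\begin{cor}[Khan]\label{cor:GANR}
Let $M$ be a second-countable $\Z$-cohomology manifold of finite covering dimension, with a Palais $G$-action.
Then $M$ is a $G$-ANR for $G\text{-}\cM$ if and only if $M^H$ is locally contractible for each compact $H \leqslant G$.
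\end{cor}

\begin{proof}
We have $M \in G\text{-}\cM$ by \cite[4.3.4]{Pal61}.
If $M$ is a $G$-ANE, then testing on $G/H \x Z$ with $Z$ metrizable shows that $M^H$ is an ANE, hence locally contractible.

For the converse, by Proposition~\ref{prop:tube} and the facts above, it suffices to show that $G \x_K V$ is a $G$-ANE for each representation $V$ of a compact subgroup $K$.
Let $A$ be closed and invariant in a member of $G\text{-}\cM$, and let $f: A \longra G \x_K V$ be a $G$-map.
Extend its projection to $G/K$ to a $G$-map $q: O \longra G/K$ on an invariant open neighborhood of $A$.
Then $O = G \x_K S$ with $S := q\inv(K)$, and $f$ restricts to a $K$-map $A \cap S \longra V$.
Extend this over $S$ by Tietze's theorem, average over $K$, and apply $G \x_K -$.
The result is a $G$-extension of $f$ over $O$.
\end{proof}

\end{document}
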